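\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16.1cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\dist}{dist}
\let\div\relax
\DeclareMathOperator{\div}{div}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\o}{\mathrm{o}}
\newcommand{\eps}{\varepsilon}
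\newcommand{\lge}{\abs{\log\eps}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\res}{\mathbin{\llcorner}}

\title{Motion of domain walls bounded by non-orientable defects via double coverings, with an application to ferronematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gradient flows for two coupled order parameters, the second of which selects a sheet in a double covering of the vacuum manifold of the first. The energy concentrates on a hypersurface, the jump set of a lifting, and on its boundary, the set of non-orientable singularities. When the two contributions are comparable, we prove that the hypersurface moves by mean curvature, while its boundary is driven by its own curvature and by the tension of the hypersurface. The result holds in every dimension and for every non-trivial double covering, for well-prepared data and as long as the limit evolution is smooth. For the planar model of superdilute ferronematics, we prove that the half-vortices follow the gradient flow of the renormalised energy plus a multiple of the length of a connection relative to the domain.
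\end{abstract}

Let $\Pi\colon\EE\to\NN$ be a double covering of a closed manifold. When a map from a domain $\Omega\subseteq\R^n$ to $\NN$ has non-orientable singularities along a set $\Gamma$ of codimension two, its liftings to $\EE$ must jump across a hypersurface $\Sigma$ that ends on $\Gamma$. If singularities and jumps both carry energy, the result is a composite defect, known in physics as a wall bounded by a string~\cite{KLS}. Such defects occur in ferronematics, where the magnetisation orients the nematic director and reverses across walls that end on half-integer disclinations.

Planar equilibria of this kind have been studied in detail. Canevari, Dipasquale and Stroffolini~\cite{CDS3} showed that the jump set of a lifting is at least as long as a minimal connection of the singularities relative to $\Omega$. Building on~\cite{CMSW}, they deduced that the defects of a ferronematic minimiser minimise a renormalised energy which includes this length. Non-minimising critical points are treated in~\cite{CDS1,CDS2,DT}, and related planar models in~\cite{BCDP,GMM}. In higher dimensions, Guaraco and Lynch~\cite{GL} considered stationary walls with a prescribed boundary.

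On the evolutionary side, the two kinds of defects have been understood separately. Ginzburg--Landau vortices follow the gradient flow of the renormalised energy~\cite{Lin96,JS98,SSflow}, and vortex filaments move by curvature~\cite{Lin98,JS99,BOS}. Scalar Allen--Cahn interfaces move by mean curvature~\cite{Ilmanen,FLS}. For Allen--Cahn systems, where equipartition of energy may fail~\cite{Bethuel}, recent results include~\cite{FM,LT,DFWW}. We are not aware of a rigorous derivation of the motion of a wall together with the defect that bounds it. This paper provides one, in all dimensions.

Let $\NN\subseteq\R^m$ and $\EE\subseteq\NN\times\R^k$ be closed, smooth submanifolds such that $\Pi(\Q,\M):=\Q$ is a smooth double covering $\EE\to\NN$. A loop in $\NN$ is \emph{non-orientable} if it does not lift to a closed loop. We assume that such loops exist, and we call $\ell_*$ the infimum of their lengths. For $\Q\colon\Omega\to\R^m$ and $\M\colon\Omega\to\R^k$, we consider the energy density $e_\eps:=e_\eps^Q+e_\eps^M$, where
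\begin{equation}\label{energy}
 e^Q_\eps:=\frac{1}{\lge}\left(\frac12\abs{\nabla\Q}^2+\frac{1}{\eps^2}W_\eps(\Q)\right),
 \qquad e^M_\eps:=\frac\eps2\abs{\nabla\M}^2+\frac1\eps h(\Q,\M).
\end{equation}
The functions $W_\eps$, $h$ are continuous and non-negative, the sum $W_\eps+\eps\lge h$ is smooth, and the following conditions hold.
\begin{enumerate}[label=(H\arabic*)]
 \item\label{H1} For each $\delta>0$, we have $\liminf_{\eps\to0}\inf\{W_\eps(\Q)\colon\dist(\Q,\NN)\geq\delta\}>0$.
 \item\label{H2} The zero set of $h$ in $\NN\times\R^k$ is $\EE$, and $h(\Q,\M)\to+\infty$ as $\abs{\M}\to+\infty$, locally uniformly in $\Q$.
 \item\label{H3} The infimum of $\int\sqrt{2h(\Q,\M(s))}\abs{\M'(s)}\d s$ over paths that join the two zeros of $h(\Q,\cdot)$ does not depend on $\Q\in\NN$.
\end{enumerate}
We call $\sigma_1$ the infimum in~\ref{H3}, and we set $\sigma_2:=\ell_*^2/(4\pi)$. These are the tensions of the defects of codimension one and two. The gradient flow is
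\begin{equation}\label{flow}
 \partial_t\Q_\eps=\Delta\Q_\eps-\frac{1}{\eps^2}\nabla_\Q\big(W_\eps+\eps\lge h\big),
 \qquad \partial_t\M_\eps=\Delta\M_\eps-\frac{1}{\eps^2}\nabla_\M h .
\end{equation}
Each unknown satisfies either a homogeneous Neumann condition or a time-independent Dirichlet condition. Solutions are understood to be smooth in $\overline\Omega\times(0,T]$ and continuous from $[0,T]$ to $W^{1,2}(\Omega)\cap C(\overline\Omega)$.

The limit problem concerns compact hypersurfaces $\Sigma_t$ with boundary $\Gamma_t$. Let $\mathbf V$ denote the normal velocity, $\mathbf H$ the mean curvature vector, and $\eta$ the unit conormal of $\Gamma_t$ that points into $\Sigma_t$. The law of motion is
\begin{equation}\label{law}
 \mathbf V_{\Sigma_t}=\mathbf H_{\Sigma_t},\qquad
 \mathbf V_{\Gamma_t}=\mathbf H_{\Gamma_t}+\frac{\sigma_1}{\sigma_2}\,\eta .
\end{equation}
We say that initial data $(\Q^0_\eps,\M^0_\eps)$ are \emph{well prepared for $\Sigma_0$} if they have the following properties:
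\begin{enumerate}[label=(\roman*)]
 \item $\Q_\eps^0$ converges locally uniformly in $\Omega\setminus\Gamma_0$ to an $\NN$-valued map $\Q^0$;
 \item $(\Q^0_\eps,\M^0_\eps)$ converges a.e.\ to a lifting of $\Q^0$ that is continuous in $\Omega\setminus\Sigma_0$ and changes sheet across $\Sigma_0\setminus\Gamma_0$;
 \item the energy densities converge to $\sigma_1\H^{n-1}\res\Sigma_0+\sigma_2\H^{n-2}\res\Gamma_0$ as measures on $\overline\Omega$.
\end{enumerate}

\begin{theorem}\label{th:main}
 Let $n\geq2$, let $\Omega\subseteq\R^n$ be a bounded, smooth domain, and assume \ref{H1}--\ref{H3}. Let $(\Sigma_t)_{t\in[0,T]}$ be a smooth family of compact, embedded hypersurfaces with boundary in $\Omega$, not necessarily connected or orientable, that solves~\eqref{law}. Let $(\Q_\eps,\M_\eps)$ be solutions of~\eqref{flow} whose initial data are well prepared for $\Sigma_0$. Then, for every $t\in[0,T]$,
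 \[
  e^M_\eps(\cdot,t)\rightharpoonup\sigma_1\,\H^{n-1}\res\Sigma_t,\qquad
  e^Q_\eps(\cdot,t)\rightharpoonup\sigma_2\,\H^{n-2}\res\Gamma_t
 \]
 as measures on $\overline\Omega$, as $\eps\to0$.
\end{theorem}

For instance, the radius of a flat disc obeys $\dot R=-(n-2)/R-\sigma_1/\sigma_2$, while a round hole in a flat wall grows exactly when its radius exceeds $(n-2)\sigma_2/\sigma_1$.

The proof uses a weighted energy in coordinates that move with $\Sigma_t$. This strategy goes back to Lin~\cite{Lin98} and, in a form closer to ours, to Jerrard's work on wave equations~\cite{Jerrard11}. It is also related to the relative entropy method~\cite{FLS}. In those works, the defect is detected by a Jacobian or by a phase indicator, and neither is available here. The wall does not separate two phases, and the two wells of $\M_\eps$ are exchanged around the unknown singularities of $\Q_\eps$. Moreover, a displacement of the boundary changes the area of the wall at first order, so the two defects cannot be estimated one at a time.

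We rely instead on a parity argument. Consider a rectangle transversal to $\Gamma_t$, and suppose that the lifting changes sheet along three of its sides taken together. Then either a wall crosses the fourth side, or the rectangle contains a non-orientable singularity. Averaging this alternative gives a linear inequality which couples $e^M_\eps$ and $e^Q_\eps$ (Proposition~\ref{prop:probe}). It is sharp for exactly those weights that are adapted to~\eqref{law}.

\begin{remark}\label{rk:3d}
 Theorem~\ref{th:main} covers three-dimensional ferronematics. Let $\Q$ be a symmetric, traceless $3\times3$ matrix and $\M\in\R^3$. Let $f_B$ be the quartic Landau--de Gennes potential, minimised on $\NN=\{s_*(\mathbf n\otimes\mathbf n-\mathbf I/3)\colon\abs{\mathbf n}=1\}$ with $s_*>0$. For $\beta>0$, let $g(\Q,\M):=\frac14(1-\abs{\M}^2)^2-\beta\,\Q\M\cdot\M$. We take $h:=g-\min_\M g$ and $W_\eps:=f_B+\eps\lge\min_\M g$, normalised by an additive constant so that $\min W_\eps=0$. Then \ref{H1} and~\ref{H2} hold, and~\ref{H3} follows from rotational invariance. The covering is $\mathbb S^2\to\R\mathrm P^2$, and $\sigma_2=\pi s_*^2/2$. Well-prepared data are obtained from a planar director that turns by $\pi$ around $\Gamma_0$, by inserting the usual core along $\Gamma_0$ and a nearly optimal profile across $\Sigma_0$.
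\end{remark}

Our second result concerns the planar functional of~\cite{CMSW,CDS3}, in which walls are cheaper than point defects by a factor $\lge$. Now $\Q$ is a symmetric, traceless $2\times2$ matrix, $\M\in\R^2$, and
\begin{gather*}
 \F_\eps(\Q,\M):=\int_\Omega\left(\frac12\abs{\nabla\Q}^2+\frac\eps2\abs{\nabla\M}^2+\frac{1}{\eps^2}f_\eps(\Q,\M)\right)\d x,\\
 f_\eps(\Q,\M):=\frac14\big(1-\abs{\Q}^2\big)^2+\frac\eps4\big(1-\abs{\M}^2\big)^2-\eps\beta\,\Q\M\cdot\M+\kappa_\eps,
\end{gather*}
where $\beta>0$ and the constant $\kappa_\eps$ makes $\min f_\eps=0$. The domain $\Omega\subseteq\R^2$ is bounded, smooth and simply connected. We fix a smooth boundary datum $\Q_{\mathrm{bd}}$ of unit norm, whose director has degree $d>0$, and we set $N:=2d$. After a logarithmic rescaling of time, the gradient flow with mixed boundary conditions reads
\begin{equation}\label{flow2}
 \begin{gathered}
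 \frac{\partial_t\Q_\eps}{\lge}=\Delta\Q_\eps-\frac{1}{\eps^2}\nabla_\Q f_\eps,\qquad
 \frac{\partial_t\M_\eps}{\lge}=\Delta\M_\eps-\frac{1}{\eps^3}\nabla_\M f_\eps\qquad\text{in }\Omega,\\
 \Q_\eps=\Q_{\mathrm{bd}},\qquad\partial_\nu\M_\eps=0\qquad\text{on }\partial\Omega.
 \end{gathered}
\end{equation}

Fix a partition of $\{1,\ldots,N\}$ into pairs and singletons. Given distinct points $a=(a_1,\ldots,a_N)$ in $\Omega$, we join the points of each pair by a segment, and we join each remaining point to a nearest point of $\partial\Omega$. We say that $a$ is \emph{regular} if the resulting closed segments $L_j(a)$ satisfy the following conditions:
\begin{enumerate}[label=(\roman*)]
 \item they are pairwise disjoint, and those which join a pair are contained in $\Omega$;
 \item if $a_i$ is unpaired, its nearest boundary point is unique, and the curvature $\varkappa$ of $\partial\Omega$ at that point (positive for a disc) satisfies $\varkappa\dist(a_i,\partial\Omega)<1$.
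\end{enumerate}
Regular configurations form an open set, on which the function
\begin{equation}\label{G}
 \G(a):=\W(a)+c_\beta\sum_j\H^1(L_j(a))
\end{equation}
is smooth. Here $\W$ is the renormalised energy of Bethuel, Brezis and H\'elein~\cite{BBH}, and $c_\beta$ is the wall tension, defined in~\eqref{cbeta}. We write $\gamma_*$ for the core energy of~\cite{BBH} and $\Q[a]$ for the canonical harmonic map with singularities at $a$. Let $\M[a]$ be the eigenvector field of $\Q[a]$, for the positive eigenvalue, that has norm $(\sqrt2\beta+1)^{1/2}$ and jumps exactly on $\bigcup_jL_j(a)$. It is unique up to a global sign, which we choose continuously as $a$ varies.

\begin{theorem}\label{th:ferro}
 Let $a(t)$, $t\in[0,T]$, be regular configurations that solve
 \begin{equation}\label{ode}
  \pi\,\dot a=-\nabla\G(a).
 \end{equation}
 Let $(\Q_\eps,\M_\eps)$ be solutions of~\eqref{flow2} such that $\M_\eps(0)\to\M[a(0)]$ in $L^1(\Omega)$ and
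 \[
  \F_\eps(\Q_\eps(0),\M_\eps(0))\leq\pi N\lge+N\gamma_*+\G(a(0))+\o(1).
 \]
 Then, for every $t\in[0,T]$:
 \begin{enumerate}[label=(\roman*)]
  \item $\Q_\eps(t)\to\Q[a(t)]$ strongly in $W^{1,2}_{\mathrm{loc}}(\overline\Omega\setminus\{a_1(t),\ldots,a_N(t)\})$;
  \item $\M_\eps(t)\to\M[a(t)]$ in $L^1(\Omega)$;
  \item $\F_\eps(\Q_\eps(t),\M_\eps(t))=\pi N\lge+N\gamma_*+\G(a(t))+\o(1)$.
 \end{enumerate}
\end{theorem}

When the segments form a minimal connection relative to $\Omega$, the function $\G$ is the modified renormalised energy $\W^\Omega_\beta$ of~\cite{CDS3} (see Remark~\ref{rk:cbeta} for the value of $c_\beta$). Theorem~\ref{th:ferro} is thus the dynamical counterpart of~\cite[Theorem~2]{CDS3}. Minimality is not required, however: the flow keeps its initial pairing even if a shorter connection is available. Admissible initial data can be constructed as in~\cite[Proposition~2.2]{CDS3}. For a single pair in a convex domain, solutions of~\eqref{ode} remain regular forever, and the convergence holds for all times. Neither theorem describes what happens after the limit evolution becomes singular.

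Section~\ref{sect:walls} contains the proof of Theorem~\ref{th:main}. We estimate the energy of a change of sheet in Subsection~\ref{sect:parity}, derive the weighted energy inequality in Subsection~\ref{sect:weights}, prove the matching lower bounds in Subsection~\ref{sect:probes}, and combine them in Subsection~\ref{sect:proof1}. Theorem~\ref{th:ferro} is proved in Section~\ref{sect:ferro}, by means of a local, quantitative version of the minimal connection inequality of~\cite{CDS3}.

\numberwithin{equation}{section}

\section{Liftings and moving walls}\label{sect:walls}

Throughout, $\eps$ runs along an arbitrary sequence tending to zero, and $c$, $C$ are positive constants independent of $\eps$ and $t$. In the variable $u_\eps:=(\lge^{-1/2}\Q_\eps,\,\eps^{1/2}\M_\eps)$, we have $e_\eps=\frac12\abs{\nabla u_\eps}^2+V_\eps(u_\eps)$ for a smooth potential $V_\eps\geq0$, and~\eqref{flow} becomes $\partial_tu_\eps=\Delta u_\eps-\nabla V_\eps(u_\eps)$. Therefore,
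\begin{equation}\label{localenergy}
 \partial_te_\eps=-\abs{\partial_tu_\eps}^2+\div(\partial_tu_\eps\cdot\nabla u_\eps).
\end{equation}
The flux vanishes on $\partial\Omega$, so
\begin{equation}\label{apriori}
 \sup_{t\in[0,T]}\int_\Omega e_\eps+\int_0^T\!\!\int_\Omega\abs{\partial_tu_\eps}^2\leq C .
\end{equation}
Let $A_\eps:=(\partial_iu_\eps\cdot\partial_ju_\eps)_{ij}$ and $\partial_X:=X\cdot\nabla$. If $X$ is a smooth vector field tangent to $\partial\Omega$, an integration by parts gives
\begin{equation}\label{stress}
 \int_\Omega\big(\Delta u_\eps-\nabla V_\eps(u_\eps)\big)\cdot\partial_Xu_\eps
 =\int_\Omega\big(e_\eps\div X-A_\eps:\nabla X\big)+\int_{\partial\Omega}\partial_\nu u_\eps\cdot\partial_Xu_\eps .
\end{equation}

\subsection{Odd paths and their energy}\label{sect:parity}

Let $p$ be the nearest-point projection onto $\NN$, defined and smooth in a neighbourhood $\NN'$ of $\NN$. For $(\Q,\M)\in\NN'\times\R^k$, let $\sh(\Q,\M)$ be a point of the fibre $\Pi^{-1}(p(\Q))$ closest to $(p(\Q),\M)$. The map $\sh$ is continuous near $\EE$. Given a continuous path $(\Q,\M)\colon[0,L]\to\NN'\times\R^k$, we lift $p\circ\Q$ to the path in $\EE$ that starts at $\sh(\Q(0),\M(0))$. We say that $(\Q,\M)$ is \emph{even} if this lifting ends at $\sh(\Q(L),\M(L))$, and \emph{odd} otherwise. Parity does not depend on the orientation of the path, and it is additive modulo two under concatenation. A closed path is odd if and only if $p\circ\Q$ is non-orientable.

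In the next two lemmas, the densities~\eqref{energy} are computed in one and two variables, respectively.

\begin{lemma}\label{lemma:1d}
 Let $(\Q_\eps,\M_\eps)\in W^{1,2}(0,L)$ satisfy
 \[
  \int_0^Le_\eps+V_\eps(u_\eps(0))+V_\eps(u_\eps(L))\leq C .
 \]
 Then $\dist(\Q_\eps,\NN)\to0$ uniformly. If the paths are odd, then
 \[
  \liminf_{\eps\to0}\int_0^L\sqrt{2h(\Q_\eps,\M_\eps)}\,\abs{\M_\eps'}\geq\sigma_1 .
 \]
\end{lemma}
\begin{proof}
 By~\ref{H1}, $\dist(\Q_\eps,\NN)\to0$ at the endpoints, and for each $\delta>0$ the set $\{\dist(\Q_\eps,\NN)>\delta\}$ has measure $\mathrm O(\eps^2\lge)$. Since $\int\abs{\Q_\eps'}^2\leq C\lge$, the variation of $\Q_\eps$ on this set tends to zero. This proves the first claim. By~\ref{H2}, the endpoints of the paths approach $\EE$. Moreover, $\M_\eps$ is uniformly bounded, because $\sqrt{2h}\abs{\M'_\eps}\leq e_\eps^M$.

 Fix $\delta$ so small that $\sh$ is continuous in the $2\delta$-neighbourhood of $\EE$. For small $\eps$, we have $h\geq c(\delta)>0$ on the open set $O_\eps:=\{\dist((\Q_\eps,\M_\eps),\EE)>\delta\}$. Hence $\abs{O_\eps}=\mathrm O(\eps)$, and the variation of $\Q_\eps$ on $O_\eps$ tends to zero. The path leaves the $2\delta$-neighbourhood of $\EE$ on finitely many components of $O_\eps$ only, and the arcs complementary to these components are even. Therefore, the path is odd on the closure of one component, which we call $O'_\eps$.

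 Along a subsequence, $\Q_\eps$ converges uniformly on $O'_\eps$ to a constant $\Q_0\in\NN$. As the path is odd, the values of $\M_\eps$ at the two ends of $O'_\eps$ lie within distance $C\delta$ of different zeros of $h(\Q_0,\cdot)$. We also have $h(\Q_\eps,\M_\eps)\geq(1-\o(1))h(\Q_0,\M_\eps)$ on $O_\eps'$. Thus the lower limit is at least $\sigma_1-C\delta$, and $\delta$ is arbitrary.
\end{proof}

The following bound is a form of the ball construction of Jerrard~\cite{Jerrard99} and Sandier~\cite{Sandier}. See~\cite{MRV} for general targets and~\cite{SSprod} for the anisotropic form. We include the argument because~\ref{H1} is weaker than the usual assumptions.

\begin{lemma}\label{lemma:2d}
 Let $G\subseteq\R^2$ be a closed rectangle with sides parallel to the axes, and let $\Q_\eps\in C(G)\cap W^{1,2}(G)$ have traces in $W^{1,2}(\partial G)$. Suppose that
 \[
  \int_Ge^Q_\eps+\frac{1}{\lge}\int_{\partial G}\abs{\partial_\tau\Q_\eps}^2\leq C,
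 \]
 that $\dist(\Q_\eps,\NN)\to0$ uniformly on $\partial G$, and that $p\circ\Q_\eps$ is non-orientable on $\partial G$. Then, for every $\kappa>0$,
 \[
  \liminf_{\eps\to0}\frac{1}{2\lge}\int_G\left(\kappa\abs{\partial_1\Q_\eps}^2+\kappa^{-1}\abs{\partial_2\Q_\eps}^2\right)\geq\sigma_2 .
 \]
\end{lemma}
\begin{proof}
 By rescaling one variable, we may take $\kappa=1$. Let $G'$ be the dilation of $G$ about its centre by the factor $1+\lge^{-1}$. We extend $\Q_\eps$ to $G'$ so that it is constant along rays outside $G$. This adds a bounded amount to the Dirichlet integral.

 Fix a small $\delta>0$. By~\ref{H1} and the Cauchy--Schwarz inequality, the integral of $\abs{\nabla\Q_\eps}$ over $\{\dist(\Q_\eps,\NN)>\delta/2\}$ is $\mathrm O(\eps\lge)$. By the coarea formula, the compact set $\{\dist(\Q_\eps,\NN)\geq\delta\}$ lies in an open subset of $G$ of perimeter $\mathrm O(\eps\lge)$. Hence it can be covered by finitely many disjoint closed discs that meet $G$ and have total radius $r_0=\mathrm O(\eps\lge)$.

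 We dilate all the discs at a common rate. Whenever two discs meet, we replace them by a disc that contains both and whose radius is the sum of their radii. We stop when the total radius is $r_1=c\lge^{-1}$, so that the discs remain in $G'$. At each stage, $p\circ\Q_\eps$ is non-orientable on the boundary of at least one disc. On such a circle, of radius $\rho$, the integral of $\frac12\abs{\nabla(p\circ\Q_\eps)}^2$ is at least $\ell_*^2/(4\pi\rho)=\sigma_2/\rho$. Since $\abs{\nabla(p\circ\Q_\eps)}\leq(1+C\delta)\abs{\nabla\Q_\eps}$ outside the initial discs, we obtain
 \[
  \frac{(1+C\delta)^2}{2}\int_{G'}\abs{\nabla\Q_\eps}^2\geq\sigma_2\log\frac{r_1}{r_0}\geq(\sigma_2-\o(1))\lge .
 \]
 The lemma follows by letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Moving coordinates and balanced weights}\label{sect:weights}

\paragraph{Coordinates.}
We extend the hypersurfaces $\Sigma_t$ slightly beyond their boundaries, smoothly in $t$. We parametrise the extensions by embeddings $X_t$ of a fixed manifold, so that $\Sigma_t=X_t(\Sigma)$ and $\Gamma_t=X_t(\Gamma)$, where $\Gamma=\partial\Sigma$. Near $\Gamma$ we use collar coordinates $x=(y,s)$, with $y\in\Gamma$ and $s>0$ inside $\Sigma$. We choose $X_t$ so that $s\mapsto X_t(y,s)$ is the unit-speed geodesic of the extended hypersurface with initial velocity $\eta$. Let $\nu_t$ be a unit normal, and set
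\[
 \Psi_t(x,z):=X_t(x)+z\,\nu_t(x).
\]
If $\Sigma_t$ is one-sided, then $z$ and $\nu_t$ are defined up to a common sign, and $(x,z)$ ranges in the normal bundle. Everything below is invariant under this change of sign. For a small $r>0$, we define
\[
 \Sigma':=\Sigma\cup\{-r<s<0\},\qquad
 U_\Sigma:=\{x\in\Sigma',\ \abs{z}<2r\},\qquad
 U_\Gamma:=\{-r<s<2r,\ \abs{z}<2r\}.
\]
We take $r$ so small that $2\sigma_1r\leq\sigma_2$ and each $\Psi_t$ embeds a neighbourhood of $\overline{U_\Sigma}$ in $\Omega$. Functions on $\Omega$ are identified with their compositions with $\Psi_t$. Let $B(\cdot,t)$ be a smooth vector field, compactly supported in $\Omega$, which equals $\partial_t\Psi_t\circ\Psi_t^{-1}$ on $\Psi_t(U_\Sigma)$. Then $D_t:=\partial_t+\partial_B$ is the time derivative at fixed $(x,z)$.

We fix a reference metric on the parameter manifold that is a product on the collar, so that $\d x=\d y\,\d s$ there. Integrals over $U_\Sigma$ and $U_\Gamma$ are taken with respect to $\d x\,\d z$, and those over $\Omega$ with respect to Lebesgue measure. Let $J$ be the Jacobian of $\Psi_t$. Then $J\,\d x$ is the area element of $\Sigma_t$, $J\,\d y$ is that of $\Gamma_t$, and
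\begin{equation}\label{Jac}
 \partial_z\log J=-\mathbf H_{\Sigma_t}\cdot\nu_t\quad\text{on }\Sigma,\qquad
 \partial_s\log J=-\mathbf H_{\Gamma_t}\cdot\eta\quad\text{on }\Gamma .
\end{equation}
We write $d_\Sigma$, $d_\Gamma$ for the distances from $\Sigma_t$, $\Gamma_t$. They are bounded away from zero outside $\Psi_t(U_\Sigma)$ and $\Psi_t(U_\Gamma)$, respectively.

Let $\II$ be the second fundamental form of $\Sigma_t$. On $\Gamma_t$, both equations in~\eqref{law} prescribe $B\cdot\nu_t$, so
\[
 \II(\eta,\eta)=(\mathbf H_{\Sigma_t}-\mathbf H_{\Gamma_t})\cdot\nu_t=0\qquad\text{on }\Gamma_t .
\]
Let $(g^{ij})$ be the inverse of the Euclidean metric in our coordinates. On the collar, $g^{ss}=1+2z\,\II(\partial_s,\partial_s)+\mathrm O(z^2)$. Therefore,
\begin{equation}\label{metric}
 g^{zz}=1,\quad g^{zx}=0\quad\text{in }U_\Sigma,\qquad
 \abs{g^{ss}-1}\leq Cd_\Gamma^2,\quad\abs{g^{sy}}\leq Cd_\Gamma\quad\text{in }U_\Gamma .
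\end{equation}
The last two bounds express the vanishing of Taylor coefficients on $\Gamma$ for all $t$. Hence they also hold for $D_tg^{ss}$ and $D_tg^{sy}$.

We define the transversal energy densities
\[
 e^M_\perp:=\frac\eps2\abs{\partial_z\M_\eps}^2+\frac1\eps h(\Q_\eps,\M_\eps),\qquad
 e^Q_\perp:=\frac{\abs{\partial_s\Q_\eps}^2+\abs{\partial_z\Q_\eps}^2}{2\lge}.
\]
By~\eqref{metric} and Young's inequality, in $U_\Sigma$ and $U_\Gamma$ respectively,
\begin{equation}\label{split}
 e^M_\perp+c\,\eps\abs{\nabla_x\M_\eps}^2\leq e^M_\eps,\qquad
 e^Q_\perp+c\,\frac{\abs{\nabla_y\Q_\eps}^2}{\lge}\leq(1+Cd_\Gamma^2)\,e^Q_\eps .
\end{equation}
Reducing $r$, we may assume that $e^Q_\perp\leq\frac32e^Q_\eps$ in $U_\Gamma$. The deviation of $u_\eps$ from the smooth solution will be measured by
\[
 I_\eps(t):=\int_\Omega\left(d_\Sigma^2\,e^M_\eps+d_\Gamma^2\,e^Q_\eps\right),\qquad
 K_\eps(t):=\int_{U_\Sigma}\eps\abs{\nabla_x\M_\eps}^2+\int_{U_\Gamma}\frac{\abs{\nabla_y\Q_\eps}^2}{\lge}.
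\]

\paragraph{Balanced weights.}
We say that a smooth function $w$ on $\overline\Omega\times[0,T]$ is \emph{balanced} if $\omega:=wJ$ satisfies, for all $t$,
\begin{equation}\label{balanced}
 \partial_z\omega=0\quad\text{on }\Sigma,\qquad\sigma_2\,\partial_s\omega=\sigma_1\,\omega\quad\text{on }\Gamma .
\end{equation}
These conditions are linear, with coefficients independent of $t$. The function
\[
 w':=\partial_tw+\div(wB)
\]
satisfies $w'J=D_t(wJ)$. Consequently, \emph{if $w$ is balanced, then so is $w'$}. We define the weighted excess
\[
 \X_\eps[w](t):=\int_\Omega w\,e_\eps-\sigma_1\int_{\Sigma_t}w\,\d\H^{n-1}-\sigma_2\int_{\Gamma_t}w\,\d\H^{n-2}.
\]

\begin{lemma}\label{lemma:weighted}
 If $w$ is balanced and strictly positive, then
 \[
  \frac{\d}{\d t}\X_\eps[w]+\frac12\int_\Omega w\abs{D_tu_\eps}^2\leq\X_\eps[w']+C(I_\eps+K_\eps).
 \]
\end{lemma}
\begin{proof}
 We multiply~\eqref{localenergy} by $w$ and integrate, and we apply~\eqref{stress} with $X=wB$. This gives
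 \begin{align*}
  \frac{\d}{\d t}\int_\Omega w\,e_\eps&=\int_\Omega\left(e_\eps\,\partial_tw-w\abs{\partial_tu_\eps}^2-\partial_tu_\eps\cdot\partial_{\nabla w}u_\eps\right),\\
  0&=\int_\Omega\big(e_\eps\div(wB)-wA_\eps:\nabla B-\partial_Bu_\eps\cdot\partial_{\nabla w}u_\eps-w\,\partial_tu_\eps\cdot\partial_Bu_\eps\big).
 \end{align*}
 With $Z:=\nabla\log w-B$, the sum of these identities is
 \begin{equation}\label{identity}
  \frac{\d}{\d t}\int_\Omega w\,e_\eps=\int_\Omega\Big(w'e_\eps-wA_\eps:\nabla B-w\,D_tu_\eps\cdot(D_tu_\eps+\partial_Zu_\eps)\Big).
 \end{equation}
 The surface integrals in $\X_\eps[w]$ equal $\int_\Sigma\omega\,\d x$ and $\int_\Gamma\omega\,\d y$. Their time derivatives are therefore the corresponding integrals in $\X_\eps[w']$. By Young's inequality, it remains to show that
 \begin{equation}\label{errors}
  \int_\Omega\left(\abs{A_\eps:\nabla B}+\abs{\partial_Zu_\eps}^2\right)\leq C(I_\eps+K_\eps).
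 \end{equation}
 From~\eqref{Jac}, \eqref{balanced} and the law of motion~\eqref{law}, we obtain
 \[
  Z\cdot\nu_t=(\mathbf H_{\Sigma_t}-B)\cdot\nu_t=0\ \text{ on }\Sigma_t,\qquad
  Z\cdot\eta=\frac{\sigma_1}{\sigma_2}+(\mathbf H_{\Gamma_t}-B)\cdot\eta=0\ \text{ on }\Gamma_t .
 \]
 Hence the components of $Z$ satisfy $\abs{Z^z}\leq Cd_\Sigma$ in $U_\Sigma$ and $\abs{Z^z}+\abs{Z^s}\leq Cd_\Gamma$ in $U_\Gamma$. Moreover, $A_\eps:\nabla B=-\frac12(D_tg^{ij})\,\partial_iu_\eps\cdot\partial_ju_\eps$ in $U_\Sigma$. By~\eqref{metric}, the contribution of $\M_\eps$ to the integrand of~\eqref{errors} is at most $C(\eps\abs{\nabla_x\M_\eps}^2+d_\Sigma^2e^M_\eps)$ in $U_\Sigma$. The contribution of $\Q_\eps$ is at most $C(\lge^{-1}\abs{\nabla_y\Q_\eps}^2+d_\Gamma^2e^Q_\eps)$ in $U_\Gamma$. Outside these sets, the respective contributions are bounded by $Cd_\Sigma^2e_\eps^M$ and $Cd_\Gamma^2e_\eps^Q$. This proves~\eqref{errors}.
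\end{proof}

\subsection{A joint lower bound for the wall and its boundary}\label{sect:probes}

Let $\kappa>0$ be a parameter, to be chosen later, and let
\[
 R_\eps(t):=\kappa\int_0^t\!\!\int_\Omega\abs{D_tu_\eps}^2+\frac1\kappa\int_0^tI_\eps .
\]
In this subsection, the constants do not depend on $\kappa$. We write $\o(1)$ for quantities that are bounded uniformly in $\eps$, $t$ and tend to zero with $\eps$ for each fixed $t$; they may depend on $\kappa$.

\begin{prop}\label{prop:probe}
 Let $t\in[0,T]$, let $\alpha\colon\Sigma'\to[0,+\infty)$ be a bounded Borel function, and let
 \[
  \hat\alpha(y,s):=\frac{\sigma_1}{\sigma_2}\int_{-r}^{\min(s,r)}\alpha(y,s')\,\d s' .
 \]
 Then, at time $t$,
 \begin{equation}\label{probe}
  \sigma_1\int_{\Sigma'}\alpha\,\d x\leq\int_{U_\Sigma}\alpha\,e^M_\perp+\int_{U_\Gamma}\hat\alpha\,e^Q_\perp+C\norm{\alpha}_{L^\infty}R_\eps(t)+\o(1).
 \end{equation}
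\end{prop}
\begin{proof}
 We assume $t>0$. For $t=0$, one simply omits the cells that extend in time.

 \setcounter{step}{0}
 \begin{step}[A family of paths]
  For $x\in\Sigma'$ and $\rho\in(r,2r)$, let $S:=\{x\}\times[-\rho,\rho]$, with endpoints $p_\pm:=(x,\pm\rho)$. If $x=(y,s)$ with $\abs{s}<r$, we consider the rectangle
  \[
   G:=\{y\}\times[s,\rho]\times[-\rho,\rho].
  \]
  One of its sides is $S$, and we call $P$ the path formed by the other three. For all other $x$, we set $P:=S$ and $G:=\emptyset$. In both cases, $P$ joins $p_-$ to $p_+$ and crosses $\Sigma$ exactly once, transversally. Moreover, at all times,
  \begin{equation}\label{far}
   d_\Gamma\geq c\quad\text{on }P,\qquad d_\Sigma\geq c\quad\text{at }p_\pm .
  \end{equation}
  For any Borel function $F\geq0$ on $U_\Sigma$, Fubini's theorem gives
  \begin{equation}\label{fubini}
   \int_{\Sigma'}\int_r^{2r}\left(F(p_+)+F(p_-)+\int_SF+\int_PF+\int_GF\right)\d\rho\,\d x\leq C\int_{U_\Sigma}F .
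  \end{equation}
  Let $\Lambda_\eps(x,\rho)$ be the expression in brackets for
  \[
   F=e_\eps(\cdot,0)+e_\eps(\cdot,t)+\int_0^t\left(e_\eps+\abs{D_tu_\eps}^2\right).
  \]
  By~\eqref{apriori}, the functions $\Lambda_\eps$ are bounded in $L^1(\Sigma'\times(r,2r))$.
 \end{step}

 \begin{step}[Parity]
  Let $\partial_P$ be the derivative along $P$, and set
  \begin{align*}
   Y_\eps&:=\frac{1}{2\sigma_2\lge}\int_0^t\!\!\int_P\left(\kappa\abs{D_t\Q_\eps}^2+\frac1\kappa\abs{\partial_P\Q_\eps}^2\right)
   +\frac{1}{\sigma_1}\sum_\pm\int_0^t\left(\frac{\kappa\eps}{2}\abs{D_t\M_\eps}^2+\frac{h}{\kappa\eps}\right)(p_\pm),\\
   \Theta_\eps&:=\frac{1}{\sigma_1}\int_Se^M_\perp(\cdot,t)+\frac{1}{\sigma_2}\int_Ge^Q_\perp(\cdot,t)+Y_\eps .
  \end{align*}
  We claim that, for a.e.\ $(x,\rho)$ and every $\delta>0$,
  \begin{equation}\label{claim}
   \liminf_{\eps\to0}\,(\Theta_\eps+\delta\Lambda_\eps)\geq1 .
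  \end{equation}
  It suffices to consider a subsequence along which $\Lambda_\eps$ is bounded. Then Lemma~\ref{lemma:1d} applies to the paths
  \[
   P\times\{0\},\qquad P\times\{t\},\qquad S\times\{t\},\qquad\{p_\pm\}\times[0,t].
  \]
  In particular, each of them has a parity when $\eps$ is small.

  The initial data are well prepared. Thus $\Q^0_\eps\to\Q^0$ uniformly on $P$ and, for a.e.\ $(x,\rho)$, the data converge at $p_\pm$ to a lifting that changes sheet exactly once along $P$. Hence $P\times\{0\}$ is odd for small $\eps$. By additivity, its parity is the sum of the parities of
  \[
   S\times\{t\},\qquad\partial G\times\{t\},\qquad\partial(P\times[0,t]),\qquad\{p_+\}\times[0,t],\qquad\{p_-\}\times[0,t].
  \]
  Along a further subsequence, one of these five paths is always odd. If it is one of the two loops, we apply Lemma~\ref{lemma:2d} to $G$ or to the rectangle $P\times[0,t]$. Otherwise, we apply Lemma~\ref{lemma:1d} and Young's inequality. In every case, the corresponding term of $\Theta_\eps$ has lower limit at least $1$. This proves~\eqref{claim}.
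 \end{step}

 \begin{step}[Averaging]
  We multiply~\eqref{claim} by $\sigma_1\alpha(x)/r$, integrate over $\Sigma'\times(r,2r)$, apply Fatou's lemma and let $\delta\to0$. The first term of $\Theta_\eps$ contributes at most $\int_{U_\Sigma}\alpha\,e^M_\perp$. A point $(y,s,z)$ can belong to the rectangle associated with $x=(y,s')$ only if $-r<s'\leq\min(s,r)$. Hence the second term contributes at most $\int_{U_\Gamma}\hat\alpha\,e^Q_\perp$. Finally, \eqref{far} and~\eqref{fubini} show that the integral of $Y_\eps$ is at most $CR_\eps(t)$. \qedhere
 \end{step}
\end{proof}

\begin{lemma}\label{lemma:tilt}
 If $w$ is balanced and strictly positive, then
 \[
  \X_\eps[w]\geq cK_\eps-C(I_\eps+R_\eps)-\o(1),
 \]
 with constants that depend on $w$.
\end{lemma}
\begin{proof}
 Let $\omega:=wJ$. Choose $r_1\in(0,r)$ so that $\sigma_1\int_{-r_1}^0\omega(y,s,0)\,\d s\leq\sigma_2\,\omega(y,0,0)$ for all $y$ and $t$. We set $\alpha(x):=\omega(x,0)$ on $\Sigma\cup\{-r_1<s<0\}$. On $\{-r<s\leq-r_1\}$, we let $\alpha$ be the non-negative function of $y$ for which $\hat\alpha(y,0)=\omega(y,0,0)$. Then
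 \[
  \sigma_1\int_{\Sigma'}\alpha\,\d x=\sigma_1\int_\Sigma\omega\,\d x+\sigma_2\int_\Gamma\omega\,\d y .
 \]
 By~\eqref{balanced}, the function $\omega-\alpha$ vanishes on $\Sigma$ together with its first derivatives. The same is true of $\omega-\hat\alpha$ on $\Gamma$, because $\partial_s\hat\alpha=\sigma_1\omega/\sigma_2$ there. Both functions are bounded, and smooth near these respective sets. Therefore,
 \[
  \abs{\omega-\alpha}\leq Cd_\Sigma^2\quad\text{in }U_\Sigma,\qquad\abs{\omega-\hat\alpha}\leq Cd_\Gamma^2\quad\text{in }U_\Gamma .
 \]
 Together with~\eqref{split}, this gives
 \[
  \int_{U_\Sigma}\alpha\,e^M_\perp+\int_{U_\Gamma}\hat\alpha\,e^Q_\perp\leq\int_\Omega w\,e_\eps-cK_\eps+CI_\eps .
 \]
 The lemma now follows from~\eqref{probe}.
\end{proof}

\begin{lemma}\label{lemma:height}
 There exists a balanced function $\theta\geq0$ such that
 \[
  \X_\eps[\theta]\geq cI_\eps-CR_\eps-\o(1).
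 \]
\end{lemma}
\begin{proof}
 Let $\varphi(s)$ be smooth, even, non-decreasing in $\abs{s}$, equal to $s^2$ near $0$ and constant for $\abs{s}\geq r/2$. We extend $\varphi$ by this constant to the rest of $\Sigma$. We define $\theta$ in $U_\Sigma$ by $\theta J:=z^2+\varphi$, and we extend it smoothly to $\overline\Omega\times[0,T]$, with positive values away from $\Gamma_t$. Then $\theta$ is balanced and $\theta\geq cd_\Gamma^2\geq cd_\Sigma^2$.

 We apply~\eqref{probe} with $\alpha:=\varphi$ on $\Sigma$ and $\alpha:=0$ on $\Sigma'\setminus\Sigma$. The left-hand side is $\sigma_1\int_{\Sigma_t}\theta\,\d\H^{n-1}$, while $\theta=0$ on $\Gamma_t$. In $U_\Sigma$, we have $\theta J-\alpha\geq cd_\Sigma^2$. In $U_\Gamma$, we have $\hat\alpha\leq\sigma_1r\varphi/\sigma_2\leq\frac12\theta J$, and hence $\hat\alpha\,e^Q_\perp\leq\frac34\theta J\,e^Q_\eps$. Thus
 \[
  \X_\eps[\theta]\geq c\int_\Omega d_\Sigma^2\,e^M_\eps+\frac14\int_\Omega\theta\,e^Q_\eps-CR_\eps-\o(1),
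 \]
 which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sect:proof1}

Let $\chi(s)$ be a cut-off function, equal to $1$ near $0$ and supported in $(-r,r)$. Setting $w_0J:=\exp(\sigma_1s\chi(s)/\sigma_2)$ on the collar and $w_0J:=1$ in the rest of $U_\Sigma$, and then extending, we obtain a strictly positive balanced function $w_0$. Let $w:=w_0+L\theta$, where $L$ is a large constant. By Lemmas~\ref{lemma:tilt} and~\ref{lemma:height}, there is $C_1$, independent of $\kappa$, such that
\begin{equation}\label{coercive}
 \Xi_\eps:=\X_\eps[w]+C_1R_\eps\geq c\,(I_\eps+K_\eps+R_\eps)-\o(1).
\end{equation}
If $L'$ is large enough, the function $L'w-w'$ is also balanced and strictly positive. Applying Lemma~\ref{lemma:tilt} to it, we find
\begin{equation}\label{upper}
 \X_\eps[w']\leq L'\X_\eps[w]+C(I_\eps+R_\eps)+\o(1)\leq C\,\Xi_\eps+\o(1).
\end{equation}
We now choose $\kappa:=(\min w)/(2C_1)$, and we integrate the inequality of Lemma~\ref{lemma:weighted} in time. The dissipation term in that inequality absorbs the first term of $C_1R_\eps$. By~\eqref{coercive}, \eqref{upper} and dominated convergence, we obtain
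\[
 \Xi_\eps(t)\leq\X_\eps[w](0)+C\int_0^t\Xi_\eps+\o(1).
\]
The initial data are well prepared, so $\X_\eps[w](0)\to0$. The functions $\Xi_\eps$ are uniformly bounded by~\eqref{apriori}. Hence $\Xi:=\limsup_{\eps\to0}\Xi_\eps$ satisfies $0\leq\Xi(t)\leq C\int_0^t\Xi$, and Gronwall's lemma gives $\Xi=0$. By~\eqref{coercive}, for every $t\in[0,T]$,
\begin{equation}\label{vanish}
 I_\eps(t)\to0,\qquad R_\eps(t)\to0,\qquad\X_\eps[w](t)\to0 .
\end{equation}

Fix $t$, and let $\mu^M$, $\mu^Q$ be the limits of $e^M_\eps(\cdot,t)$, $e^Q_\eps(\cdot,t)$ along a subsequence. By~\eqref{vanish}, these measures are carried by $\Sigma_t$ and $\Gamma_t$, respectively. We pass to the limit in~\eqref{probe}, using~\eqref{split}, for two choices of $\alpha$.

First, let $\alpha\geq0$ be continuous, with compact support in $\Sigma\setminus\Gamma$. Then $\hat\alpha$ vanishes near $\Gamma$, and we obtain $\sigma_1\int_\Sigma\alpha\,\d x\leq\int\alpha J^{-1}\d\mu^M$. This means that $\mu^M\geq\sigma_1\H^{n-1}\res\Sigma_t$.

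Second, let $\alpha:=\phi(y)$ for $-r<s<-r/2$ and $\alpha:=0$ elsewhere, where $\phi\geq0$ is continuous. Then $\hat\alpha=\sigma_1r\phi/(2\sigma_2)$ near $\Gamma$, and we obtain $\sigma_2\int_\Gamma\phi\,\d y\leq\int\phi J^{-1}\d\mu^Q$. This means that $\mu^Q\geq\sigma_2\H^{n-2}\res\Gamma_t$.

Since $w>0$ and $\X_\eps[w](t)\to0$, both inequalities are equalities. The limits do not depend on the subsequence, and the proof is complete. \qed

\section{Moving connections in a model of ferronematics}\label{sect:ferro}

We follow the scheme of Sandier and Serfaty~\cite{SSflow} for the convergence of gradient flows, with an energy excess as in~\cite{CJ}. Two additional facts are needed. On the time scale of~\eqref{flow2}, the dissipation does not bound the speed of the walls, so they must be held in place by an energy barrier. Moreover, the force exerted by a wall must be identified up to an error that is \emph{linear} in the excess, although energy need not be equipartitioned. Both facts are contained in Proposition~\ref{prop:static}.

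\subsection{Preliminary estimates and notation}

We use the complex variables $q:=\sqrt2(Q_{11}+iQ_{12})$ and $M:=M_1+iM_2$, and we set $\beta':=\sqrt2\beta$, $\lambda:=(1+\beta')^{1/2}$. Completing the square, we find $f_\eps=W_\eps(q)+\eps h(q,M)$, where
\begin{align*}
 h(q,M)&:=\frac14\big(\abs{M}^2-1-\beta'\abs{q}\big)^2+\frac{\beta'}{2}\big(\abs{q}\abs{M}^2-\operatorname{Re}(\bar qM^2)\big),\\
 W_\eps(q)&:=\frac14\big(1-\abs{q}^2\big)^2-\frac\eps4\big(2\beta'\abs{q}+\beta'^2\abs{q}^2\big)+\kappa_\eps .
\end{align*}
We have $\min_Mh=0$ for every $q$. For $\abs{q}=1$, the zeros of $h$ are given by $M^2=\lambda^2q$. The wall tension is
\begin{equation}\label{cbeta}
 c_\beta:=\inf\left\{\int_0^1\sqrt{2h(1,M(s))}\,\abs{M'(s)}\d s\colon M(0)=-\lambda,\ M(1)=\lambda\right\}.
\end{equation}

\begin{remark}\label{rk:cbeta}
 This is also the definition of $c_\beta$ in~\cite{CDS3}, where the value $\frac{2\sqrt2}{3}\lambda^3$ is stated. That value is the cost of the straight path. The half-circle $\abs{M}=\lambda$ costs $2\sqrt{2\beta'}\lambda^2$, which is smaller when $\beta'<1/8$. We only use the definition~\eqref{cbeta}, so that Theorem~\ref{th:ferro} holds for every $\beta>0$.
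\end{remark}

In this section, $u_\eps:=(q_\eps,\eps^{1/2}M_\eps)$ and $e_\eps:=e^q_\eps+e^M_\eps=\frac12\abs{\nabla u_\eps}^2+V_\eps(u_\eps)$, where $e^q_\eps:=\frac12\abs{\nabla q_\eps}^2+\eps^{-2}W_\eps(q_\eps)$ and $e^M_\eps$ is as in~\eqref{energy}. The identity~\eqref{stress} remains valid. We write
\[
 E_\eps:=\int_\Omega e_\eps-\pi N\lge-N\gamma_* .
\]

\paragraph{The Ginzburg--Landau component.}
As a polynomial in $\abs{q}$, the function $W_\eps$ has a double root at its minimum point $s_\eps>0$. Comparing coefficients, we obtain
\[
 W_\eps(q)=\frac14\big(\abs{q}^2-s_\eps^2\big)^2+\frac{\eps\beta'}{4s_\eps}\big(\abs{q}-s_\eps\big)^2,\qquad1<s_\eps\leq1+C\eps .
\]
Hence $e^q_\eps$ dominates the Ginzburg--Landau density $\frac12\abs{\nabla\hat q_\eps}^2+\frac{1}{4\eps^2}(1-\abs{\hat q_\eps}^2)^2$ of the truncation $\hat q_\eps:=q_\eps/\max(1,\abs{q_\eps})$. The truncation has the same boundary datum $q_{\mathrm{bd}}$, of degree $N$.

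We recall some classical facts; see~\cite{Lin96,Jerrard99,Sandier,CJ,AP}, and~\cite{SSprod} for the second limit in~\eqref{GL3}. The quantity $E_\eps$ is bounded from below. If it is also bounded from above then, along a subsequence, there are distinct points $b=(b_1,\ldots,b_N)$ in $\Omega$, which we call the \emph{vortices}, and a function $\psi\in W^{1,2}_0(\Omega)$ such that
\begin{gather}
 q_\eps\rightharpoonup q:=e^{i\psi}q[b]\quad\text{in }W^{1,2}(\Omega_\rho)\text{ for small }\rho>0,\qquad\Omega_\rho:=\Omega\setminus\textstyle\bigcup_i\overline{B_\rho(b_i)},\label{GL1}\\
 \liminf_{\rho\to0}\liminf_{\eps\to0}\left(\int_{B_\rho(b_i)}e^q_\eps-\pi\log\frac\rho\eps\right)\geq\gamma_*,\label{GL2}\\
 \frac{e_\eps}{\lge}\rightharpoonup\pi\sum_i\delta_{b_i},\qquad\frac{A_\eps}{\lge}\rightharpoonup\pi\,\mathbf I\sum_i\delta_{b_i}.\label{GL3}
\end{gather}
Here $q[b]$ is the canonical harmonic map. The cited results concern $\hat q_\eps$. They carry over to $u_\eps$ because $q_\eps-\hat q_\eps\to0$ in $L^2$, the truncation is $1$-Lipschitz, and the difference of the two energy densities is non-negative with bounded integral. For the same reason, $\int_\Omega e^M_\eps$ is bounded. We may therefore assume that
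\[
 e^M_\eps\rightharpoonup\mu,\qquad\eps\,\partial_iM_\eps\cdot\partial_jM_\eps\rightharpoonup A_{ij}
\]
as measures on $\overline\Omega$. The matrix-valued measure $A$ is non-negative, with trace at most $2\mu$.

The field $q[b]\times\nabla q[b]$ is divergence-free, and its normal component on $\partial B_\rho(b_i)$ is bounded. By the definition of $\W$, it follows that
\[
 \frac12\int_{\Omega_\rho}\abs{\nabla q}^2-\pi N\abs{\log\rho}\to\W(b)+\frac12\int_\Omega\abs{\nabla\psi}^2\qquad\text{as }\rho\to0 .
\]
Thus, if $E_\eps\to E$, then~\eqref{GL1} and~\eqref{GL2} give
\begin{equation}\label{lowerGL}
 E\geq\W(b)+\frac12\int_\Omega\abs{\nabla\psi}^2+D^q+\mu(\overline\Omega),
\end{equation}
where
\[
 D^q:=\sup_{\rho>0}\,\limsup_{\eps\to0}\int_{\Omega_\rho}\left(\frac12\abs{\nabla(q_\eps-q)}^2+\frac{1}{\eps^2}W_\eps(q_\eps)\right).
\]
We also recall from~\cite{BBH} that $\W$ is smooth, and that it tends to $+\infty$ when two points collide or one of them approaches $\partial\Omega$. If $X$ is smooth, tangent to $\partial\Omega$ and equal to a constant $v_i$ near each $b_i$, then $q=q[b]$ satisfies
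\begin{equation}\label{gradW}
 \int_\Omega\left(\frac12\abs{\nabla q}^2\div X-\partial_iq\cdot\partial_jq\;\partial_iX_j\right)+\int_{\partial\Omega}\partial_\nu q\cdot\partial_Xq=\nabla\W(b)\cdot v .
\end{equation}
For compactly supported $X$, see~\cite[Chapter~VIII]{BBH} or~\cite{CJ}. The general case follows because the left-hand side vanishes whenever $X=0$ near the vortices.

\paragraph{The magnetic component.}
The next lemma is a directional form of the Modica--Mortola bound. The auxiliary function in its proof is adapted from~\cite{Baldo}.

\begin{lemma}\label{lemma:MM}
 Along a further subsequence, $M_\eps\to M$ in $L^1(\Omega)$, where $M^2=\lambda^2q$ and $M\in\mathrm{BV}(\Omega_\rho)$ for small $\rho>0$. Let $\tau$ be a unit tangent to the jump set $\mathrm J_M$. Then, for every Borel unit vector field $\zeta$,
 \begin{equation}\label{MM}
  \mu-\tfrac12A(\zeta,\zeta)\geq c_\beta\abs{\zeta\cdot\tau}\,\H^1\res\mathrm J_M .
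 \end{equation}
 In particular, $\mu\geq c_\beta\H^1\res\mathrm J_M$.
\end{lemma}
\begin{proof}
 The potential bounds show that $M_\eps$ is bounded in $L^4$ and that $M_\eps^2\to\lambda^2q$ in measure. Let $\mathrm d_h$ be the distance on $\mathbb C$ induced by the weight $\sqrt{2h(1,\cdot)}$. The function
 \[
  M\mapsto\big(\tfrac12c_\beta-\mathrm d_h(M,\lambda)\big)_+-\big(\tfrac12c_\beta-\mathrm d_h(M,-\lambda)\big)_+
 \]
 is odd and compactly supported, and its slope is at most $\sqrt{2h(1,\cdot)}$. Given $\delta\in(0,1)$, we truncate it at $\pm(1-\delta)c_\beta/2$, multiply it by $1-\delta$, and call the result $\Phi$. The slope of $\Phi$ vanishes outside a compact set on which $h(1,\cdot)>0$. Hence it is at most $\sqrt{2h(s,\cdot)}$ for all $s$ in a neighbourhood of $1$. Let $0\leq\chi\leq1$ be a cut-off function supported in this neighbourhood, with $\chi(1)=1$, and set
 \[
  \Upsilon(q,M):=\chi(\abs{q})\,\Phi(\bar nM)\,n,\qquad\text{where }n^2=q/\abs{q}.
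 \]
 Since $\Phi$ is odd, $\Upsilon$ does not depend on the choice of the square root $n$. It is Lipschitz, and it equals $(1-\delta)^2c_\beta M/(2\lambda)$ when $\abs{q}=1$ and $M^2=\lambda^2q$. As $h(q,M)=h(\abs{q},\bar nM)$, for every constant unit vector $\zeta$ we have
 \[
  \abs{\partial_{\zeta^\perp}\Upsilon(q_\eps,M_\eps)}\leq e^M_\eps-\frac\eps2\abs{\partial_\zeta M_\eps}^2+C(\delta)\abs{\nabla q_\eps}.
 \]
 This yields compactness in $\mathrm{BV}(\Omega_\rho)$ for $\Upsilon(q_\eps,M_\eps)$, and hence the convergence of $M_\eps$. The last term is bounded in $L^2(\Omega_\rho)$, so its limit does not charge $\mathrm J_M$. The jumps of $M$ have size $2\lambda$, because $q$ has no jumps. Lower semicontinuity, followed by $\delta\to0$, gives~\eqref{MM} for constant $\zeta$. The general case follows by taking densities with respect to $\mu$ and using a countable dense set of directions.
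\end{proof}

\subsection{Local minimality and the force exerted by a connection}

Let $a(t)$ be as in Theorem~\ref{th:ferro}.

\begin{prop}\label{prop:static}
 There exist $\delta_1,\delta_2,C>0$ with the following property. Let $t\in[0,T]$, and let $u_\eps$ be maps with $q_\eps=q_{\mathrm{bd}}$ on $\partial\Omega$ and with vortices $b$, such that
 \[
  E_\eps\to E\leq\G(a(0)),\qquad\limsup_{\eps\to0}\norm{M_\eps-M[a(t)]}_{L^1(\Omega)}\leq\delta_1 .
 \]
 Then there is a unique labelling of the vortices with $\abs{b-a(t)}\leq\delta_2$, the configuration $b$ is regular, and the following statements hold.
 \begin{enumerate}[label=(\roman*)]
  \item The excess $D:=E-\G(b)$ is non-negative.
  \item If $D=0$, then $q_\eps\to q[b]$ strongly in $W^{1,2}(\Omega_\rho)$ for small $\rho>0$, and $M_\eps\to M[b]$ in $L^1(\Omega)$.
  \item If the maps $u_\eps$ are smooth in $\overline\Omega$ and $\partial_\nu M_\eps=0$ on $\partial\Omega$, then
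  \[
   \liminf_{\eps\to0}\,\lge\int_\Omega\abs{\Delta u_\eps-\nabla V_\eps(u_\eps)}^2\geq\frac1\pi\abs{\nabla\G(b)}^2-CD .
  \]
 \end{enumerate}
\end{prop}
\begin{proof}
 It is enough to argue along subsequences, so we may use all the limits of the previous subsection. We fix a compact neighbourhood of the trajectory $a([0,T])$ that consists of regular configurations. All constants are uniform for $b$ in this neighbourhood.

 \setcounter{step}{0}
 \begin{step}[Comparison with the reference lifting]
  We claim that, given a small $\delta_2>0$, we can choose $\delta_1$ so that $\abs{b-a(t)}\leq\delta_2$ after relabelling, and
  \begin{equation}\label{setF}
   M=e^{i\psi/2}(1-2\chi_F)\,M[b]\qquad\text{for a set }F\subseteq\Omega\text{ with }\abs{F}\leq\delta_2 .
  \end{equation}
  Here the sign of $M[b]$ is the one for which it is close to $M[a(t)]$.

  Indeed, by~\eqref{lowerGL}, $b$ lies in a fixed compact set of configurations, and $\psi$ lies in a fixed ball of $W^{1,2}_0(\Omega)$. Consider a sequence of triples $(t,b,\psi)$ corresponding to $\delta_1\to0$. Since $M^2=\lambda^2e^{i\psi}q[b]$, any limit triple satisfies $e^{i\psi}q[b]=q[a(t)]$. The two sides have the same singular points, so $b=a(t)$ up to a permutation, and then $\psi=0$. This proves the claim, because two square roots of the same map differ by a sign.

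  The set $F$ has locally finite perimeter away from the vortices. As in~\cite[Lemma~1.9]{CDS3}, the product in~\eqref{setF} jumps where exactly one of its factors does. Writing $L_j:=L_j(b)$, we have
  \begin{equation}\label{symdiff}
   \mathrm J_M=(\Omega\cap\partial^*F)\,\triangle\,\bigcup_jL_j\qquad\text{up to an }\H^1\text{-null set.}
  \end{equation}
 \end{step}

 \begin{step}[Local minimality]
  For each segment, we choose Cartesian coordinates in which $L_j=[0,\ell_j]\times\{0\}$. If $L_j$ meets $\partial\Omega$, we place the boundary point at $(\ell_j,0)$. Near that point, $\Omega=\{x_1<\ell_j-g(x_2)\}$, with $g(x_2)=\frac12\varkappa x_2^2+\mathrm O(\abs{x_2}^3)$ and $\varkappa\ell_j<1$. For small $\delta$ and $r$, let
  \[
   k(x_1):=\frac{1-\delta}{x_1+\delta},\qquad\phi(x):=x_1+\frac12k(x_1)x_2^2,\qquad
   U_j:=\left\{x_1>-\frac\delta2,\ 0<\phi<\ell_j,\ \abs{x_2}<2r\right\}.
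  \]
  We first fix $\delta$ so that $k(\ell_j)>\varkappa$ for the segments that meet $\partial\Omega$. We have $\abs{\nabla\phi}^2=1+(k'+k^2)x_2^2+\mathrm O(x_2^4)$, and $k'+k^2<0$. If $r$ is small enough, the sets $U_j$ are therefore contained in $\Omega$ and have disjoint closures, the functions $(\phi,x_2)$ are coordinates that map $U_j$ onto a rectangle, and
  \begin{equation}\label{gradphi}
   \tfrac12\leq\abs{\nabla\phi}\leq1-c\,x_2^2\qquad\text{in }U_j .
  \end{equation}
  No vortex belongs to $U_j$.

  Let $U_j^\pm:=U_j\cap\{\pm x_2>r\}$, and let $Z$ be the set of $s\in(0,\ell_j)$ such that the curve $U_j\cap\{\phi=s\}$ does not meet $\mathrm J_M$. By~\eqref{symdiff} and the slicing theory for BV functions~\cite[Section~3.11]{AFP}, for a.e.\ $s\in Z$ the restriction of $\chi_F$ to this curve jumps at $x_2=0$ and nowhere else. One half of the curve is then contained in $F$. If $\delta_2$ is small, the relative isoperimetric inequality in $U_j^\pm$ and Lemma~\ref{lemma:MM} give
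  \[
   \abs{Z}\leq C\sum_\pm\abs{F\cap U_j^\pm}\leq C\delta_2^{1/2}\sum_\pm\H^1(\mathrm J_M\cap U_j^\pm)\leq C\delta_2^{1/2}\int_{U_j}x_2^2\,\d\mu .
  \]
  We apply~\eqref{MM} with $\zeta:=\nabla\phi/\abs{\nabla\phi}$. By the area formula,
  \[
   \int_{U_j}\abs{\nabla\phi}\,\d\big(\mu-\tfrac12A(\zeta,\zeta)\big)\geq c_\beta\int_{\mathrm J_M\cap U_j}\abs{\nabla\phi\cdot\tau}\,\d\H^1\geq c_\beta(\ell_j-\abs{Z}).
  \]
  We now fix $\delta_2$ so small that the term $c_\beta\abs{Z}$ is absorbed by half of the gain in~\eqref{gradphi}. Since $\abs{\zeta-\mathbf e_1}\leq C\abs{x_2}$, we have $A_{11}\leq2A(\zeta,\zeta)+Cx_2^2\mu$, and we conclude that
  \begin{equation}\label{localmin}
   \mu(U_j)-c_\beta\ell_j\geq c\left(\int_{U_j}x_2^2\,\d\mu+A_{11}(U_j)\right).
  \end{equation}
  On the other hand, \eqref{lowerGL} can be written as
  \begin{equation}\label{excess}
   \frac12\int_\Omega\abs{\nabla\psi}^2+D^q+\mu\Big(\overline\Omega\setminus\bigcup_jU_j\Big)+\sum_j\big(\mu(U_j)-c_\beta\ell_j\big)\leq D .
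  \end{equation}
  All the terms on the left are non-negative, which proves~(i).

  If $D=0$, then $\psi=0$, $D^q=0$, and $\mu$ is carried by $\bigcup_jL_j$. Thus $F$ has no perimeter in the connected set $\Omega\setminus\bigcup_jL_j$. Since $\abs{F}$ is small, $F$ is negligible. This proves~(ii).
 \end{step}

 \begin{step}[The phase and the boundary term]
  To prove~(iii), let $\xi_\eps:=\Delta u_\eps-\nabla V_\eps(u_\eps)$. We may assume that $\lge^{1/2}\norm{\xi_\eps}_{L^2}$ tends to a finite limit $S$. The potential is invariant under $(q,M)\mapsto(e^{2i\vartheta}q,e^{i\vartheta}M)$, so
  \[
   \abs{\div\big(2q_\eps\times\nabla q_\eps+\eps M_\eps\times\nabla M_\eps\big)}\leq2\abs{u_\eps}\abs{\xi_\eps}\to0\qquad\text{in }L^1(\Omega).
  \]
  Moreover, $\eps M_\eps\times\nabla M_\eps$ tends to zero in $L^1$ and has no flux through $\partial\Omega$. Hence, for every $\varphi\in C^1(\overline\Omega)$ that vanishes near the vortices,
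  \[
   \int_{\partial\Omega}\varphi\;q_\eps\times\partial_\nu q_\eps\to\int_\Omega\nabla\varphi\cdot(q\times\nabla q).
  \]
  Taking $\varphi$ with compact support, we see that $\psi\in W^{1,2}_0(\Omega)$ is harmonic away from finitely many points. Thus $\psi=0$ and $q=q[b]$. It follows that $q_\eps\times\partial_\nu q_\eps\to q\times\partial_\nu q$ as distributions on $\partial\Omega$. If $X$ is tangent to $\partial\Omega$, then $\partial_Xq_\eps=\partial_Xq_{\mathrm{bd}}$ is a fixed, smooth, real multiple of $iq_{\mathrm{bd}}$ on the boundary. Therefore,
  \begin{equation}\label{bdterm}
   \int_{\partial\Omega}\partial_\nu u_\eps\cdot\partial_Xu_\eps\to\int_{\partial\Omega}\partial_\nu q\cdot\partial_Xq .
  \end{equation}
 \end{step}

 \begin{step}[A deformation that preserves the thickness of the walls]
  Let $v=(v_1,\ldots,v_N)\in(\R^2)^N$, with $\abs{v}=1$. We construct a smooth field $X$, tangent to $\partial\Omega$, such that $X(b_i)=v_i$. In the coordinates attached to $L_j$, with origin at the vortex $b_i$, we set
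  \[
   X(x):=v_i+\big(\alpha_jx_1-\omega_jx_2-m_j(x_2),\ \omega_jx_1\big)\qquad\text{near }\overline{U_j}.
  \]
  If $L_j$ joins $b_i$ to $b_{i'}$, we take $(\alpha_j,\omega_j):=(v_{i'}-v_i)/\ell_j$ and $m_j:=0$. If $L_j$ ends on $\partial\Omega$, we take
  \[
   \alpha_j:=-\frac{v_i\cdot\mathbf e_1}{\ell_j},\qquad\omega_j:=\frac{\varkappa\,v_i\cdot\mathbf e_2}{1-\varkappa\ell_j},\qquad
   m_j:=-\alpha_jg-\omega_jx_2+\big(v_i\cdot\mathbf e_2+\omega_j(\ell_j-g)\big)g' .
  \]
  The choice of $m_j$ gives $X\cdot(1,g')=0$ on $\partial\Omega$, and the choice of $\omega_j$ gives $m_j(0)=m_j'(0)=0$. We extend $X$ to $\overline\Omega$ by means of cut-off functions with disjoint supports. In both cases, $\alpha_j\ell_j$ is the derivative of the length of $L_j(b)$ in the direction $v$.

  In $U_j$, we have the identity of measures
  \[
   (\div X)\,\mu-\nabla X:A=\alpha_j(\mu-A_{11})+m_j'(x_2)A_{12}.
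  \]
  The component $A_{22}$ does not appear, which is why equipartition is not needed. Since $\abs{m'_jA_{12}}\leq C(A_{11}+x_2^2\mu)$, the estimates~\eqref{localmin} and~\eqref{excess} yield
  \begin{equation}\label{wallforce}
   \bigg|\int_{\overline\Omega\setminus\{b_1,\ldots,b_N\}}\big(\div X\,\d\mu-\nabla X:\d A\big)-c_\beta\sum_j\alpha_j\ell_j\bigg|\leq CD .
  \end{equation}

  We modify $X$ in the discs $B_{2\rho}(b_i)$ to obtain a field $X_\rho$ with $X_\rho=v_i$ in $B_\rho(b_i)$ and $\abs{\nabla X_\rho}\leq C$. We insert $X_\rho$ in~\eqref{stress} and let $\eps\to0$. By the Cauchy--Schwarz inequality and~\eqref{GL3}, the left-hand side is asymptotically at most $\sqrt\pi S$ in absolute value. By~\eqref{GL1}, \eqref{gradW} and~\eqref{bdterm}, the terms involving $e^q_\eps$ and $\nabla q_\eps$ tend to $\nabla\W(b)\cdot v$, up to an error of at most $CD^q\leq CD$. The remaining terms tend to $\int(\div X_\rho\,\d\mu-\nabla X_\rho:\d A)$. As $\rho\to0$, this converges to the integral in~\eqref{wallforce}, by dominated convergence. Hence
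  \[
   \abs{\nabla\G(b)\cdot v}\leq\sqrt\pi\,S+CD .
  \]
  Since $v$ is an arbitrary unit vector and $\nabla\G(b)$ is bounded, (iii) follows. \qedhere
 \end{step}
\end{proof}

\subsection{Proof of Theorem~\ref{th:ferro}}

It suffices to show that every sequence $\eps\to0$ has a subsequence along which the conclusions hold. The system~\eqref{flow2} reads $\partial_tu_\eps=\lge(\Delta u_\eps-\nabla V_\eps(u_\eps))$. As in~\eqref{localenergy}, for $\varphi\in C^1(\overline\Omega)$ and $s<t$ we have
\begin{equation}\label{local2}
 \int_\Omega\varphi\,e_\eps(t)-\int_\Omega\varphi\,e_\eps(s)=-\int_s^t\!\!\int_\Omega\left(\frac{\varphi\abs{\partial_tu_\eps}^2}{\lge}+\partial_tu_\eps\cdot\partial_{\nabla\varphi}u_\eps\right).
\end{equation}
With $\varphi=1$, this shows that the functions $E_\eps(t)$ are non-increasing. They are uniformly bounded, so $\int_0^T\!\int_\Omega\abs{\partial_tu_\eps}^2\leq C\lge$. By Helly's theorem, we may assume that $E_\eps(t)\to E(t)$ for every $t$, with $E(0)\leq\G(a(0))$.

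After division by $\lge$, the right-hand side of~\eqref{local2} is at most $C\norm{\varphi}_{C^1}(\lge^{-1}+(t-s)^{1/2})$ in absolute value. By the Arzel\`a--Ascoli theorem and~\eqref{GL3}, we may assume that there is a continuous family of configurations $b(t)$ such that $u_\eps(t_\eps)$ has vortices $b(t)$ whenever $t_\eps\to t$. The assumption on $M_\eps(0)$ and Lemma~\ref{lemma:MM} give $b(0)=a(0)$.

For nearby times $s<t$, choose $\varphi$ so that $\nabla\varphi=b_i(t)-b_i(s)$ on a disc containing $b_i([s,t])$, for each $i$. We divide~\eqref{local2} by $\lge$, and we use the Cauchy--Schwarz inequality and~\eqref{GL3}. In the limit, we obtain
\[
 \pi\abs{b(t)-b(s)}^2\leq(t-s)\big(E(s)-E(t)\big).
\]
Summing over partitions, we deduce that $b\in W^{1,2}(0,T)$ and
\begin{equation}\label{speed}
 E(0)-E(t)\geq\pi\int_0^t|\dot b|^2 .
\end{equation}

Let $t_\eps$ be the largest time in $[0,T]$ such that
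\[
 \norm{M_\eps(t)-M[a(t)]}_{L^1(\Omega)}\leq\delta_1\qquad\text{for all }t\in[0,t_\eps].
\]
The left-hand side is continuous in $t$ and tends to zero at $t=0$. Hence $t_\eps$ is well defined for small $\eps$, and equality holds at $t_\eps$ if $t_\eps<T$. We may assume that $t_\eps\to T_*$.

Proposition~\ref{prop:static} applies at each $t<T_*$. It shows that $D(t):=E(t)-\G(b(t))\geq0$ and, together with Fatou's lemma, that
\begin{equation}\label{slope}
 E(0)-E(t)\geq\int_0^t\left(\frac1\pi\abs{\nabla\G(b)}^2-CD\right).
\end{equation}
We take the mean of~\eqref{speed} and~\eqref{slope}, and we apply the chain rule to $\G(b(t))$. Since $E(0)\leq\G(b(0))$, we find
\[
 D(t)+\frac{1}{2\pi}\int_0^t\big|\pi\dot b+\nabla\G(b)\big|^2\leq C\int_0^tD\qquad\text{for }t<T_* .
\]
By Gronwall's lemma, $D=0$ on $[0,T_*)$, and $b$ solves~\eqref{ode} there. Uniqueness for~\eqref{ode} and continuity give $b=a$ on $[0,T_*]$.

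Finally, we apply Proposition~\ref{prop:static} to the maps $u_\eps(t_\eps)$, whose vortices are $a(T_*)$. Since the energy is non-increasing, $\limsup_{\eps\to0}E_\eps(t_\eps)\leq\G(a(T_*))$. If $T_*>0$, this follows from $E(t)=\G(a(t))$ for $t<T_*$; if $T_*=0$, it follows from the assumption on the initial data. The excess of $u_\eps(t_\eps)$ therefore vanishes, and $M_\eps(t_\eps)\to M[a(T_*)]$ in $L^1(\Omega)$. Consequently, $t_\eps=T$ for small $\eps$.

We have shown that $b=a$ and $D=0$ on the whole of $[0,T]$. This is statement~(iii) of the theorem, and statements~(i) and~(ii) follow from Proposition~\ref{prop:static}(ii). \qed

\begin{thebibliography}{99}\small

\bibitem{AP} R.~Alicandro and M.~Ponsiglione. Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach. \emph{J. Funct. Anal.}, 266(8):4890--4907, 2014.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, New York, 2000.

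\bibitem{BCDP} R.~Badal, M.~Cicalese, L.~De~Luca, and M.~Ponsiglione. $\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects. \emph{Comm. Math. Phys.}, 358(2):705--739, 2018.

\bibitem{Baldo} S.~Baldo. Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 7(2):67--90, 1990.

\bibitem{Bethuel} F.~Bethuel. Asymptotics for two-dimensional vectorial Allen--Cahn systems. \emph{Acta Math.}, 234(2):189--314, 2025.

\bibitem{BBH} F.~Bethuel, H.~Brezis, and F.~H\'elein. \emph{Ginzburg--Landau vortices}. Birkh\"auser, Boston, 1994.

\bibitem{BOS} F.~Bethuel, G.~Orlandi, and D.~Smets. Convergence of the parabolic Ginzburg--Landau equation to motion by mean curvature. \emph{Ann. of Math. (2)}, 163(1):37--163, 2006.

\bibitem{CDS1} G.~Canevari, F.~L. Dipasquale, and B.~Stroffolini. The formation of gradient-driven singular structures of codimension one and two in two-dimensions: The case study of ferronematics. Part~I. Preprint, arXiv:2505.07506, 2025.

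\bibitem{CDS2} G.~Canevari, F.~L. Dipasquale, and B.~Stroffolini. The formation of gradient-driven singular structures of codimension one and two in two-dimensions: The case study of ferronematics. Part~II. Preprint, arXiv:2606.12644, 2026.

\bibitem{CDS3} G.~Canevari, F.~L. Dipasquale, and B.~Stroffolini. Liftings of Sobolev maps into closed Riemannian manifolds via double coverings and minimal connections relative to planar sets, with an application to ferronematics. Preprint, arXiv:2603.01985, 2026.

\bibitem{CMSW} G.~Canevari, A.~Majumdar, B.~Stroffolini, and Y.~Wang. Two-dimensional ferronematics, canonical harmonic maps and minimal connections. \emph{Arch. Ration. Mech. Anal.}, 247(6):110, 2023.

\bibitem{CJ} J.~E. Colliander and R.~L. Jerrard. Ginzburg--Landau vortices: weak stability and Schr\"odinger equation dynamics. \emph{J. Anal. Math.}, 77:129--205, 1999.

\bibitem{DFWW} Z.~Dai, H.~Fu, H.~Wang, and W.~Wang. Asymptotics for two-dimensional parabolic vectorial Allen--Cahn systems. Preprint, arXiv:2609.27596, 2026.

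\bibitem{DT} F.~L. Dipasquale and Y.~Tonegawa. Ferronematics: integrality of the limiting interface in the strong coupling regime. Preprint, arXiv:2606.15787, 2026.

\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M. Simon. Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies. \emph{SIAM J. Math. Anal.}, 52(6):6222--6233, 2020.

\bibitem{FM} J.~Fischer and A.~Marveggio. Quantitative convergence of the vectorial Allen--Cahn equation towards multiphase mean curvature flow. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 41(5):1117--1178, 2024.

\bibitem{GMM} M.~Goldman, B.~Merlet, and V.~Millot. A Ginzburg--Landau model with topologically induced free discontinuities. \emph{Ann. Inst. Fourier}, 70(6):2583--2675, 2020.

\bibitem{GL} M.~A.~M. Guaraco and S.~Lynch. Plateau's problem via the Allen--Cahn functional. \emph{Calc. Var. Partial Differential Equations}, 63, 2024.

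\bibitem{Ilmanen} T.~Ilmanen. Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature. \emph{J. Differential Geom.}, 38(2):417--461, 1993.

\bibitem{Jerrard99} R.~L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.}, 30(4):721--746, 1999.

\bibitem{Jerrard11} R.~L. Jerrard. Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space. \emph{Anal. PDE}, 4(2):285--340, 2011.

\bibitem{JS98} R.~L. Jerrard and H.~M. Soner. Dynamics of Ginzburg--Landau vortices. \emph{Arch. Rational Mech. Anal.}, 142(2):99--125, 1998.

\bibitem{JS99} R.~L. Jerrard and H.~M. Soner. Scaling limits and regularity results for a class of Ginzburg--Landau systems. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 16(4):423--466, 1999.

\bibitem{KLS} T.~W.~B. Kibble, G.~Lazarides, and Q.~Shafi. Walls bounded by strings. \emph{Phys. Rev. D}, 26(2):435--439, 1982.

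\bibitem{LT} T.~Laux and K.~Takasao. Convergence of a vector-valued Allen--Cahn system to Brakke's multiphase mean curvature flow. Preprint, arXiv:2608.26842, 2026.

\bibitem{Lin96} F.~H. Lin. Some dynamical properties of Ginzburg--Landau vortices. \emph{Comm. Pure Appl. Math.}, 49(4):323--359, 1996.

\bibitem{Lin98} F.~H. Lin. Complex Ginzburg--Landau equations and dynamics of vortices, filaments, and codimension-2 submanifolds. \emph{Comm. Pure Appl. Math.}, 51(4):385--441, 1998.

\bibitem{MRV} A.~Monteil, R.~Rodiac, and J.~Van~Schaftingen. Ginzburg--Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold. \emph{Arch. Ration. Mech. Anal.}, 242(2):875--935, 2021.

\bibitem{Sandier} \'E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.}, 152(2):379--403, 1998.

\bibitem{SSflow} \'E.~Sandier and S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.}, 57(12):1627--1672, 2004.

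\bibitem{SSprod} \'E.~Sandier and S.~Serfaty. A product-estimate for Ginzburg--Landau and corollaries. \emph{J. Funct. Anal.}, 211(1):219--244, 2004.

\end{thebibliography}

\end{document}
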